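\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Short Proof of Extremality for Infinite Brownian Particle Systems
with Rank Dependent Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
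\maketitle

\begin{abstract}
\noindent Consider infinitely many Brownian particles on the line, where the
particle of rank $k$ has drift $g_k$ and $\sum_k g_k^2<\infty$. The gaps between
neighboring particles have a one-parameter family of invariant distributions
$\pi_a^g$, each a product of exponential laws. Banerjee and Budhiraja proved, by
a coupling construction, that every $\pi_a^g$ is extremal and ergodic. We give a
one-page proof of this theorem, for the full range of $g$ and $a$, from
Girsanov's theorem and Kolmogorov's zero-one law. It applies to every invariant
distribution with trivial tail $\sigma$-field, and it also gives mixing. We then
give a short proof of their second result, the characterization of the product
form invariant distributions, and remove its stability assumption on the drifts.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}
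Consider particles on $\RR$, driven by independent Brownian motions and ranked
$0,1,2,\dots$ from left to right. Whichever particle currently has rank $k$
receives the drift $g_k$. This system is called the $g$-Atlas model, and
$g=(1,0,0,\dots)$ gives the infinite Atlas model. Finite systems of this kind come
from stochastic portfolio theory \cite{BFK}. Their gaps form a reflected Brownian
motion in an orthant, which has at most one invariant distribution \cite{HW,PP}.

Infinite systems behave differently. Pal and Pitman \cite{PP} found that
independent $\Exp(2)$ gaps are invariant for the infinite Atlas model, and
Sarantsev \cite{Sar} extended this to other drifts. Sarantsev and Tsai \cite{ST}
then showed that every square summable $g$ admits a continuum of invariant gap
distributions,
\begin{equation}\label{eq:pia}
\pi_a^g=\bigotimes_{n=1}^\infty \Exp\big(n(2\bar g_n+a)\big),
\qquad \bar g_n=\frac{g_0+\dots+g_{n-1}}{n}.
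\end{equation}
Results on domains of attraction can be found in \cite{Sar,DJO,BB22}. Banerjee
and Budhiraja \cite{BB24} proved that the measures \eqref{eq:pia} are extremal.
Under a stability condition on $g$ and an integrability condition, they also
proved that there are no other invariant product measures.

\subsection{Goals and results}
Our goal is a simpler proof of the extremality theorem of \cite{BB24}, whose
proof is the only earlier one that we know of. No result proved in \cite{BB24} is
used in our arguments.

\textbf{First result: Extremality.} Theorem \ref{thm:main} says that an invariant
distribution of the gaps is extremal and ergodic as soon as its tail
$\sigma$-field is trivial. This covers every $\pi_a^g$, including the boundary
value of $a$, and so contains \cite[Theorem 3.3]{BB24}. As a by-product, Corollary
\ref{cor:mix} gives convergence to $\pi_a^g$ from any absolutely continuous
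initial law. In \cite[Corollary 3.4]{BB24} this was obtained for time averages.

\textbf{Second result: Product form invariant distributions.} Theorem
\ref{thm:prod} contains \cite[Theorem 3.5]{BB24} and extends it to all square
summable drifts. The proof of the first result does not depend on it.

\subsection{Proof ideas}
In \cite{BB24}, an invariant function is shown to be insensitive to perturbations
of two adjacent gaps. This requires a mirror coupling of two infinite reflected
systems, estimates on the probability that it succeeds, and a directional strong
Feller property to pass from rational to real perturbations. The gaps are then
rescaled to be identically distributed, and the Hewitt--Savage law is applied.

We observe that only the \emph{null sets} of the transition probabilities matter,
and that these do not depend on the drift. Indeed, ranking merely permutes the
entries of $g$, so the drift vector of the unranked particles has constant
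$\ell^2$ norm, and Girsanov's theorem removes it. For independent Brownian motions
it is evident that moving finitely many starting points does not change the null
sets at time $1$. Hence, for any set $A$ of gap sequences, the starting points
from which $A$ has positive probability at time $1$ form a tail event.
Kolmogorov's zero-one law finishes the proof. Couplings, local times and the
exponential form of $\pi_a^g$ play no role.

The ingredients have precedents. The change of measure is the one by which the
model is constructed in \cite[Lemma 11]{PP} and \cite[Theorem 3.2]{Sar}. Deducing
ergodicity from equivalence of transition probabilities goes back to Doob
\cite{Doob}, although here the equivalence is available only for certain pairs of
starting points. Reducing ergodicity to a spatial zero-one law is the strategy of
\cite{BB24} itself, of \cite{Seth,Kra} for lattice systems, and of \cite{OO,Suz}
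for reversible interacting Brownian motions. What we add is the remark that the
Girsanov construction already contains this reduction. The proof of mixing uses a
Hilbert space argument due to Foguel \cite{Fog}. The proof of Theorem
\ref{thm:prod} adapts the Laplace transform method of Harrison and Williams
\cite[Section 9]{HW}, and shares its outline with the proof in \cite{BB24}.

\subsection{Open problem}
Sarantsev and Tsai \cite{ST} conjectured, for the drifts in the class $\cD_1$
defined below, that every invariant distribution is a mixture of the $\pi_a^g$.
A result of this type for independent particles is proved in \cite{RA}. We do not
address this conjecture.

\subsection{Organization}
Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the
results. Extremality and mixing are proved in Section \ref{sec:proof1}, and the
characterization of product measures in Section \ref{sec:proof2}. The appendix
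proves the standard equivalence of extremality and ergodicity.

\subsection{Notation}
Let $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Particle configurations lie in
$\RR^{\NN_0}$ and gap sequences in $\RR_+^{\NN}$, both with their product
$\sigma$-fields. The tail $\sigma$-field of $\RR_+^\NN$ is
$\cT=\bigcap_m\sigma(z_n:n>m)$. Two measures are \emph{equivalent} if they have
the same null sets. $\Exp(\lambda)$ is the exponential law with rate $\lambda$.
We write $|g|=(\sum_k g_k^2)^{1/2}$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$
for the inner product and norm in $L^2$ of the invariant measure under discussion.

\section{Model Formulation}\label{sec:model}
Throughout, $g=(g_0,g_1,\dots)$ is fixed and $|g|<\infty$. If $x\in\RR^{\NN_0}$
and $x_i\to\infty$, arrange its coordinates as $x_{(0)}\le x_{(1)}\le\cdots$,
breaking ties by index, and let $r_i(x)$ be the rank of the coordinate $i$. Then
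$i\mapsto r_i(x)$ is a permutation of $\NN_0$. Put
\[
\Gamma(x)=(x_{(n)}-x_{(n-1)})_{n\in\NN},
\]
and put $\Gamma(x)=0$ if $x_i\not\to\infty$. The map $\Gamma$ is measurable, and
it is unchanged when a constant is added to all coordinates. For
$z\in\RR_+^\NN$ let $y(z)=(0,z_1,z_1+z_2,\dots)$. The state spaces for particles
and gaps are
\[
\cU=\Big\{x\in\RR^{\NN_0}:\sum_i e^{-\alpha (x_i^+)^2}<\infty
\text{ for all }\alpha>0\Big\},\qquad
\cV=\{z\in\RR_+^\NN: y(z)\in\cU\}.
\]
Membership in $\cU$ is unaffected by translations and by changes in finitely many
coordinates. Hence membership in $\cV$ is unaffected by changes in finitely many
coordinates. The $g$-Atlas model is the system
\begin{equation}\label{eq:sde}
dY_i(t)=g_{r_i(Y(t))}\,dt+dW_i(t),\qquad Y_i(0)=y_i,\qquad i\in\NN_0,
\end{equation}
where the $W_i$ are independent standard Brownian motions.

\begin{theorem}[{\cite[Theorem 3.2, Lemmas 3.4 and 3.5]{Sar}}]\label{thm:exist}
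For $y\in\cU$, \eqref{eq:sde} has a weak solution, unique in law, which a.s.\
stays in $\cU$. The ranked particles satisfy
\begin{equation}\label{eq:ranked}
dY_{(k)}(t)=g_k\,dt+dB_k(t)+\tfrac12dL_k(t)-\tfrac12dL_{k+1}(t),\qquad k\in\NN_0.
\end{equation}
Here the $B_k$ are independent standard Brownian motions and $L_0\equiv0$. For
$k\in\NN$, the collision local time $L_k$ is continuous and nondecreasing, starts
at $0$, and grows only when $Y_{(k)}=Y_{(k-1)}$.
\end{theorem}

Equation \eqref{eq:ranked} is needed only in Section \ref{sec:proof2}. The
\emph{gap process} is the $\cV$-valued Markov process $Z(t)=\Gamma(Y(t))$. We write
$\PP_z$ for its law when $Y(0)=y(z)$, and set $\PP_\nu=\int\PP_z\,\nu(dz)$,
\[
P_t(z,A)=\PP_z(Z(t)\in A),\qquad T_t\psi(z)=\EE_z\psi(Z(t)).
\]
A probability measure $\nu$ on $\RR_+^\NN$ is \emph{invariant} if $\nu(\cV)=1$ and
$\int P_t(z,\cdot)\,\nu(dz)=\nu$ for all $t\ge0$. In that case $(T_t)$ is a
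contraction semigroup on $L^2(\nu)$. Let $\cI$ be the set of invariant measures.

Formula \eqref{eq:pia} defines $\pi_a^g$ whenever $2\bar g_n+a>0$ for all $n$. Say
that $g\in\cD_1$ if there are $N_1<N_2<\cdots$ such that $\bar g_k>\bar g_{N_j}$
for all $j$ and all $1\le k<N_j$.

\begin{theorem}[{\cite[Theorem 1.6]{ST}, \cite[Section 4.2]{Sar}}]\label{thm:stat}
If $a>-2\inf_n\bar g_n$, then $\pi_a^g\in\cI$. If $g\in\cD_1$, this holds also for
$a=-2\inf_n\bar g_n$.
\end{theorem}

\section{Main Results}\label{sec:results}

\begin{definition}
A measure $\nu\in\cI$ is \emph{extremal} if $\nu=\varepsilon\nu_1+(1-\varepsilon)\nu_2$
with $\varepsilon\in(0,1)$ and $\nu_1,\nu_2\in\cI$ forces $\nu_1=\nu_2=\nu$. It is
\emph{ergodic} if every $\psi\in L^2(\nu)$ with $T_t\psi=\psi$ for all $t\ge0$ is
$\nu$-a.e.\ constant. These two classes are denoted by $\cI_e$ and $\cI_{er}$.
\end{definition}

Equivalently, $\nu$ is ergodic if the projection of every element of $L^2(\nu)$
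onto the $(T_t)$-invariant functions is constant, which is the form used in
\cite{BB24}. The next lemma is a general fact about Markov processes, proved in the
appendix.

\begin{lemma}\label{lem:erg}
$\cI_e=\cI_{er}$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $|g|<\infty$. If $\pi\in\cI$ and $\pi(E)\in\{0,1\}$ for all $E\in\cT$, then
$\pi$ is extremal and ergodic. In particular, $\pi_a^g\in\cI_e=\cI_{er}$ for every
$a>-2\inf_n\bar g_n$, and also for $a=-2\inf_n\bar g_n$ when $g\in\cD_1$.
\end{theorem}

\begin{corollary}\label{cor:mix}
Let $\pi$ be as in Theorem \ref{thm:main}, and let $\gamma\ll\pi$ be a probability
measure. Then $\EE_\gamma\psi(Z(t))\to\int\psi\,d\pi$ as $t\to\infty$, for every
bounded measurable $\psi$.
\end{corollary}

The second theorem was proved in \cite{BB24} for $g\in\cD_1$.

\begin{theorem}\label{thm:prod}
Let $|g|<\infty$, and let $\pi=\bigotimes_{k\ge1}\pi_k\in\cI$ satisfy
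\begin{equation}\label{eq:int}
\int\sum_{i=1}^\infty e^{-(z_1+\dots+z_i)^2/4}\,\pi(dz)<\infty .
\end{equation}
Then $\pi=\pi_a^g$ for some $a\ge-2\inf_n\bar g_n$. Moreover,
$a=k^{-1}\EE_\pi L_k(1)-2\bar g_k$ for every $k\in\NN$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\subsection{Proof overview}
Lemma \ref{lem:gir} removes the drift. Lemma \ref{lem:equiv} deduces that the null
sets of $P_1(z,\cdot)$ do not depend on any finite number of coordinates of $z$.
Proposition \ref{prop:key} combines this with the zero-one law.

\subsection{Preliminary results}
We use the theorems of Girsanov, Novikov and L\'evy in their standard forms for
continuous martingales \cite[Chapters IV and VIII]{RY}.

\begin{lemma}\label{lem:gir}
For $y\in\cU$, the law of the solution $(Y(t))_{t\le1}$ of \eqref{eq:sde} is
equivalent to the law of $(y+W(t))_{t\le1}$.
\end{lemma}

\begin{proof}
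Let $b_i(t)=g_{r_i(Y(t))}$. Since the ranks form a permutation,
$\sum_i b_i(t)^2=|g|^2$. Therefore $M(t)=\sum_i\int_0^tb_i\,dW_i$ converges in
$L^2$ and is a continuous martingale, with brackets $[M]_t=|g|^2t$ and
$[M,W_i]_t=\int_0^tb_i\,ds$. By Novikov's criterion,
\[
d\QQ=\exp\big(-M(1)-\tfrac12|g|^2\big)\,d\PP
\]
is a probability measure. It is equivalent to $\PP$ because the density is
positive. By Girsanov's theorem, the processes $Y_i-y_i=W_i+[M,W_i]$ are continuous
local martingales on $[0,1]$ under $\QQ$, with brackets $\delta_{ij}t$. L\'evy's
theorem, applied to finitely many of them at a time, shows that under $\QQ$ they
are independent standard Brownian motions.
\end{proof}

\begin{lemma}\label{lem:equiv}
If $z,z'\in\cV$ differ in finitely many coordinates, then $P_1(z,\cdot)$ and
$P_1(z',\cdot)$ are equivalent.
\end{lemma}

\begin{proof}
Suppose $z_n=z'_n$ for $n>m$. Let $y=y(z)$, and let $y'$ be $y(z')$ translated by
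$\sum_{n\le m}(z_n-z'_n)$, so that $y_i=y'_i$ for all $i\ge m$. By Lemma
\ref{lem:gir} and the translation invariance of $\Gamma$, the measures
$P_1(z,\cdot)$ and $P_1(z',\cdot)$ are equivalent to the laws of $\Gamma(y+W(1))$
and $\Gamma(y'+W(1))$ respectively. The laws of $y+W(1)$ and $y'+W(1)$ are
products of unit variance Gaussian laws that differ in at most $m$ factors. So
they are equivalent, and hence so are their images under $\Gamma$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:key}
Let $\pi\in\cI$ be trivial on $\cT$. If $\psi\in L^2(\pi)$ and
$\|T_1\psi\|=\|\psi\|$, then $\psi$ is $\pi$-a.e.\ constant.
\end{proposition}

\begin{proof}
By invariance of $\pi$,
\[
\int\Var_z\big(\psi(Z(1))\big)\,\pi(dz)=\|\psi\|^2-\|T_1\psi\|^2=0 .
\]
So for $\pi$-a.e.\ $z$, the variable $\psi(Z(1))$ is $\PP_z$-a.s.\ constant. Fix
$c\in\RR$ and define the measurable sets
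\[
A=\{\psi>c\},\qquad A^*=\{z\in\cV:P_1(z,A)>0\}.
\]
Then $P_1(z,A)=1_{A^*}(z)$ for $\pi$-a.e.\ $z$, and integrating gives
$\pi(A)=\pi(A^*)$. By Lemma \ref{lem:equiv}, and because $\cV$ is stable under
finite changes,
\[
1_{A^*}(z)=1_{A^*}(0,\dots,0,z_{m+1},z_{m+2},\dots)
\qquad\text{for every } z\in\RR_+^\NN \text{ and } m\in\NN .
\]
Thus $A^*\in\cT$, and so $\pi(\psi>c)\in\{0,1\}$. As $c$ is arbitrary, $\psi$ is
a.e.\ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $T_1\psi=\psi$ in $L^2(\pi)$, then $\psi$ is constant by Proposition
\ref{prop:key}. So $\pi$ is ergodic, and it is extremal by Lemma \ref{lem:erg}. For
the stated values of $a$, the measure $\pi_a^g$ is invariant by Theorem
\ref{thm:stat}. Being a product measure, it is trivial on $\cT$ by Kolmogorov's
zero-one law.
\end{proof}

\subsection{Proof of Corollary \ref{cor:mix}}
Let $u_t=T_t\psi$ and $S=T_1^*T_1$, where the adjoint is taken in $L^2(\pi)$. We
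have $\langle Su_t,u_t\rangle=\|u_{t+1}\|^2$ and $\|Su_t\|\le\|u_{t+1}\|$. Since
$\|u_t\|$ is nonincreasing,
\[
\|Su_t-u_t\|^2\le\|u_t\|^2-\|u_{t+1}\|^2\to0 .
\]
Hence any weak limit point $u$ of $u_t$ as $t\to\infty$ satisfies $Su=u$, and so
$\|T_1u\|=\|u\|$. By Proposition \ref{prop:key}, $u$ is constant. The constant is
$\int\psi\,d\pi$, because $\int u_t\,d\pi=\int\psi\,d\pi$ for all $t$. By weak
compactness of balls, $\int u_tf\,d\pi\to\int\psi\,d\pi\int f\,d\pi$ for all
$f\in L^2(\pi)$. As $|u_t|\le\sup|\psi|$, this extends to $f\in L^1(\pi)$. Take
$f=d\gamma/d\pi$. \qed

\section{Proof of Theorem \ref{thm:prod}}\label{sec:proof2}
Start the system from $Y(0)=y(Z(0))$, where $Z(0)$ has law $\pi$. For $k\in\NN$,
\eqref{eq:ranked} gives
\begin{equation}\label{eq:gap}
dZ_k=h_k\,dt+dB_k-dB_{k-1}+dR_k,\qquad
h_k=g_k-g_{k-1},\quad R_k=L_k-\tfrac12L_{k-1}-\tfrac12L_{k+1}.
\end{equation}
Put $\ell_k=\EE L_k(1)$, so that $\ell_0=0$, and
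$\phi_k(\alpha)=\int e^{-\alpha x}\,\pi_k(dx)$ for $\alpha\ge0$.

\subsection{Proof overview}
We apply It\^o's formula to a decaying exponential of one gap, and then of two
adjacent gaps. The first computation determines the $\ell_k$. The second evaluates
the local time integrals that appear in the first. Because the test functions are
bounded, we need no exponential moments, no comparison with finite systems and no
uniform integrability estimates. The product form invariant measures of finite
systems entered \cite{BB24} through that comparison, which is where $g\in\cD_1$
was used.

\subsection{Preliminary results}

\begin{lemma}\label{lem:one}
For all $k\in\NN$ and $\alpha>0$, we have $\ell_k<\infty$ and
\begin{align}
(\alpha-h_k)\phi_k(\alpha)&=\ell_k-\tfrac12\,\EE\int_0^1e^{-\alpha Z_k}\,(dL_{k-1}+dL_{k+1}),
\label{eq:one}\\
\tfrac12(\ell_{k-1}+\ell_{k+1})&=\ell_k+h_k. \label{eq:rec}
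\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ranked}, $\frac12L_1(1)=g_0+B_0(1)-Y_{(0)}(1)$. By \eqref{eq:sde},
\[
-Y_{(0)}(1)\le|g|+\sum_{i\ge0}\big(-W_i(1)-Y_i(0)\big)^+ .
\]
For a standard normal $\xi$ and $u\ge0$, we have
$\EE(\xi-u)^+\le\EE[\xi;\xi>u]\le e^{-u^2/2}$. Since $W$ is independent of $Y(0)$,
the sum above has mean at most $\sum_i\EE e^{-Y_i(0)^2/2}$, which is finite by
\eqref{eq:int}. So $\ell_1<\infty$.

Now suppose $\ell_k<\infty$. Since $L_k$ grows only when $Z_k=0$, It\^o's formula
gives
\begin{align*}
e^{-\alpha Z_k(1)}-e^{-\alpha Z_k(0)}
={}&\alpha(\alpha-h_k)\int_0^1e^{-\alpha Z_k}\,dt
-\alpha\int_0^1e^{-\alpha Z_k}\,(dB_k-dB_{k-1})\\
&-\alpha L_k(1)+\frac\alpha2\int_0^1e^{-\alpha Z_k}\,(dL_{k-1}+dL_{k+1}).
\end{align*}
All terms but the last are integrable, so the last is too. Taking expectations and
using stationarity gives \eqref{eq:one}. Letting $\alpha\downarrow0$ gives
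\eqref{eq:rec} by monotone convergence. In particular $\ell_{k+1}<\infty$, and the
lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:two}
For $j,k\in\NN$ with $|j-k|=1$ and $\alpha\ge0$,
\[
\EE\int_0^1e^{-\alpha Z_k}\,dL_j=\ell_j\,\phi_k(\alpha).
\]
\end{lemma}

\begin{proof}
Three independent Brownian motions a.s.\ never meet at a positive time, because
planar Brownian motion does not hit points. By Lemma \ref{lem:gir}, applied
conditionally on $Y(0)$, the same holds for the particles $Y_i$ during $(0,1]$. So
two adjacent gaps never vanish together there, and $1_{\{Z_j=0\}}\,dR_j=dL_j$ on
$[0,1]$.

Let $U=\alpha Z_k+\beta Z_j$ with $\beta>0$. By \eqref{eq:gap},
$[U]_t=2(\alpha^2-\alpha\beta+\beta^2)t$. As $\pi$ is an invariant product measure,
$\EE e^{-U(t)}=\phi_k(\alpha)\phi_j(\beta)$ for all $t$. Taking expectations in
It\^o's formula for $e^{-U}$ therefore gives
\[
\big(\alpha^2-\alpha\beta+\beta^2-\alpha h_k-\beta h_j\big)\,\phi_k(\alpha)\phi_j(\beta)
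=\EE\int_0^1e^{-U}\,(\alpha\,dR_k+\beta\,dR_j).
\]
Divide by $\beta$ and let $\beta\to\infty$. Then
$e^{-U}\to e^{-\alpha Z_k}1_{\{Z_j=0\}}$ boundedly, and $R_k$, $R_j$ have
integrable total variation on $[0,1]$ by Lemma \ref{lem:one}. Dominated convergence
gives
\[
\lim_{\beta\to\infty}\beta\phi_j(\beta)\,\phi_k(\alpha)=\EE\int_0^1e^{-\alpha Z_k}\,dL_j .
\]
The case $\alpha=0$ shows that $\beta\phi_j(\beta)\to\ell_j$, and the lemma follows.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:prod}}
Insert Lemma \ref{lem:two} into \eqref{eq:one}, recalling that $L_0\equiv0$, and
use \eqref{eq:rec}. The result is
\[
(\alpha+\ell_k)\,\phi_k(\alpha)=\ell_k,\qquad\alpha>0 .
\]
The left side is positive, so $\ell_k>0$. By uniqueness of Laplace transforms,
$\pi_k=\Exp(\ell_k)$. Next, \eqref{eq:rec} says that $\ell_{k+1}-\ell_k-2g_k$ does
not depend on $k\in\NN_0$. Call its value $a$. Summing over $k$ gives
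$\ell_k=k(2\bar g_k+a)$. Thus $\pi=\pi_a^g$, and $a$ has the stated
representation. Finally, $\ell_k>0$ for all $k$ implies $a\ge-2\inf_n\bar g_n$.
\qed

\appendix
\section{Proof of Lemma \ref{lem:erg}}
For $\nu\in\cI$ and $\psi\in L^2(\nu)$,
\begin{equation}\label{eq:dir}
\EE_\nu\big(\psi(Z(t))-\psi(Z(0))\big)^2=2\|\psi\|^2-2\langle\psi,T_t\psi\rangle .
\end{equation}

Let $\nu$ be ergodic, and let $\nu=\varepsilon\nu_1+(1-\varepsilon)\nu_2$ with
$\varepsilon\in(0,1)$ and $\nu_1,\nu_2\in\cI$. The density $f=d\nu_1/d\nu$ is at most
$1/\varepsilon$, and $\langle f,T_tf\rangle=\int T_tf\,d\nu_1=\int f\,d\nu_1=\|f\|^2$.
By \eqref{eq:dir}, $f(Z(t))=f(Z(0))$ a.s., so $T_tf=f$ for every $t$. Hence $f$ is
constant, and $\nu_1=\nu_2=\nu$.

Conversely, suppose $T_t\psi=\psi$ for all $t$ and $\psi$ is not a.e.\ constant.
Choose $c$ such that $A=\{\psi>c\}$ has $0<\nu(A)<1$. By \eqref{eq:dir},
$1_A(Z(t))=1_A(Z(0))$ a.s. So for every measurable $E$,
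\[
\int_AP_t(z,E)\,\nu(dz)=\PP_\nu\big(Z(t)\in A\cap E\big)=\nu(A\cap E).
\]
Thus $\nu(\cdot\mid A)$ is invariant, and likewise $\nu(\cdot\mid A^c)$. These two
measures are distinct and $\nu$ is a proper mixture of them, so $\nu$ is not
extremal. \qed

\begin{thebibliography}{99}
\bibitem{BB22} S. Banerjee and A. Budhiraja. Domains of attraction of invariant
distributions of the infinite Atlas model. \emph{Ann. Probab.} 50 (2022),
1610--1646.

\bibitem{BB24} S. Banerjee and A. Budhiraja. Extremal invariant distributions of
infinite Brownian particle systems with rank dependent drifts. \emph{Probab.
Theory Related Fields} 190 (2024), 79--117. Statement numbers refer to
arXiv:2207.08331.

\bibitem{BFK} A. Banner, R. Fernholz and I. Karatzas. Atlas models of equity
markets. \emph{Ann. Appl. Probab.} 15 (2005), 2296--2330.

\bibitem{DJO} A. Dembo, M. Jara and S. Olla. The infinite Atlas process:
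convergence to equilibrium. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55
(2019), 607--619.

\bibitem{Doob} J. L. Doob. Asymptotic properties of Markoff transition
probabilities. \emph{Trans. Amer. Math. Soc.} 63 (1948), 393--421.

\bibitem{Fog} S. R. Foguel. Powers of a contraction in Hilbert space.
\emph{Pacific J. Math.} 13 (1963), 551--562.

\bibitem{HW} J. M. Harrison and R. J. Williams. Brownian models of open queueing
networks with homogeneous customer populations. \emph{Stochastics} 22 (1987),
77--115.

\bibitem{Kra} R. Kraaij. Stationary product measures for conservative particle
systems and ergodicity criteria. arXiv:1212.1302.

\bibitem{OO} H. Osada and S. Osada. Ergodicity of unlabeled dynamics of Dyson's
model in infinite dimensions. arXiv:2203.15036.

\bibitem{PP} S. Pal and J. Pitman. One-dimensional Brownian particle systems with
rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008), 2179--2207.

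\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian
Motion}. Third edition, Springer, 1999.

\bibitem{RA} A. Ruzmaikina and M. Aizenman. Characterization of invariant measures
at the leading edge for competing particle systems. \emph{Ann. Probab.} 33 (2005),
82--113.

\bibitem{Sar} A. Sarantsev. Infinite systems of competing Brownian particles.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 2279--2315.

\bibitem{ST} A. Sarantsev and L.-C. Tsai. Stationary gap distributions for infinite
systems of competing Brownian particles. \emph{Electron. J. Probab.} 22 (2017),
no.\ 56. (The cited theorem is Theorem 1.2 of arXiv:1608.00628.)

\bibitem{Seth} S. Sethuraman. On extremal measures for conservative particle
systems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 37 (2001), 139--154.

\bibitem{Suz} K. Suzuki. On the ergodicity of interacting particle systems under
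number rigidity. arXiv:2203.15750.
\end{thebibliography}

\end{document}
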